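\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{color}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\tdef}[1]{\textcolor{blue}{\emph{#1}}}

\title{Counting intervals in the lattices of painted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The vertices of the multiplihedron are binary trees painted along a cut. Chapoton and Pilaud showed that trees with $m$ labeled cuts form a lattice under rotation, interpolating between the Tamari lattice and the weak order. We count the intervals of these lattices. For every $m$, their generating function is algebraic, and we compute it by an explicit recursion using ``colored intervals''. For the classical multiplihedron, we also show that the number of intervals is asymptotic to $c\,\mu^n n^{-5/2}$.
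\end{abstract}

\section{Introduction}

The graph of the associahedron, oriented by right rotation of binary trees, is the Hasse diagram of the \emph{Tamari lattice}. Chapoton \cite{ch06} proved that this lattice, on trees with $n$ nodes, has
\[
  \frac{2}{n(n+1)}\binom{4n+1}{n-1}
\]
intervals. These numbers have an algebraic generating function, and they also count planar triangulations \cite{bb09}. Intervals were later counted in several related orders, such as the $m$-Tamari lattices \cite{bfp11} and the greedy Tamari posets \cite{bmc24}. Tamari intervals also appear in homotopical algebra as the vertices of the cellular diagonal of the associahedron, whose faces were counted in \cite{bcp23}.

The \emph{multiplihedron} plays for $A_\infty$-morphisms the role that the associahedron plays for $A_\infty$-algebras. Its vertices are binary trees with a cut, and a Tamari-like order on them was studied by Forcey, Lauve and Sottile \cite{fls10}. Chapoton and Pilaud \cite{cp24} introduced the $(m,n)$-multiplihedra, whose vertices are binary trees with $n$ nodes and $m$ labeled cuts, and proved that their oriented graphs define lattices (see also \cite{pp23}). We denote these lattices by $\mathcal{P}_{m,n}$. We recover the Tamari lattice for $m=0$, the classical multiplihedron for $m=1$, and the weak order for $n=0$.

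The elements of $\mathcal{P}_{m,n}$ were counted in \cite{cp24}. To our knowledge, its intervals have not been counted, even for $m=1$. The closest results concern diagonals of the classical multiplihedron, for which numbers of faces were computed up to dimension $6$ in \cite{lm23,dlps23}. Unlike for the associahedron, these computations do not give the number of intervals: in dimension $3$, the diagonal of \cite{lm23} has $122$ vertices, whereas $\mathcal{P}_{1,3}$ has $123$ intervals.

In this article, we solve the counting problem for every $m$. Let $I_m(t)$ be the generating function whose coefficient of $t^n$ is the number of intervals of $\mathcal{P}_{m,n}$, and let $1/\mu_m$ be its radius of convergence.

\begin{thm} \label{thm:alg}
  For every $m \geq 0$, the series $I_m(t)$ is algebraic over $\mathbb{Q}(t)$. It is a finite sum, indexed by the intervals of the weak order on $\mathfrak{S}_m$, of series given explicitly by Propositions~\ref{prop:kernel}~and~\ref{prop:critical}. Furthermore, we have $(m/8)^2 \leq \mu_m \leq (2m+4)^2$.
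\end{thm}

\begin{thm} \label{thm:asym}
  The series $I_1(t) = 1 + 3t + 17t^2 + 123t^3 + 1016t^4 + 9130t^5 + \cdots$ is given by Proposition~\ref{prop:onecut}. There is a constant $c>0$ such that the number of intervals of the multiplihedron lattice $\mathcal{P}_{1,n}$ is asymptotic to $c\,\mu_1^n\,n^{-5/2}$.
\end{thm}

Our proof goes through Tamari intervals whose two trees carry monotone colorings. Chapoton's decomposition extends to these objects, at the price of one catalytic variable per color. Equations with several catalytic variables need not have algebraic solutions. Here, a chain of kernel roots makes the equation telescope, and only one catalytic variable remains.

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:colored} we translate intervals of painted trees into colored intervals and derive a functional equation, which we solve in Section~\ref{sec:solve}. Section~\ref{sec:asym} treats the case of one cut and ends with some open questions.

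\section{Preliminaries} \label{sec:prelim}

We label the nodes of a binary tree $T$ by $1, \ldots, n$ in inorder, and we denote by $r_T(x)$ the largest label in the subtree of $x$. If $x$ is the left child of $y$, the \tdef{right rotation} at the edge $xy$ makes $y$ the right child of $x$. The \tdef{Tamari order} is generated by right rotations. By \cite{ht72}, we have $T \leq T'$ if and only if $r_T(x) \leq r_{T'}(x)$ for all $x$.

The \tdef{forest} of $T$ is the plane forest, labeled in preorder, in which the proper descendants of $x$ are $x+1, \ldots, r_T(x)$. We regard its roots as siblings. The parent of $x$ in $T$ is then its next sibling in the forest if there is one, and its parent in the forest otherwise.

A \tdef{coloring} of $T$ is a function $c$ from its nodes to $\{0, \ldots, m\}$ that weakly increases towards the root of $T$. In the forest, this means that colors of siblings weakly increase from left to right, and that no child has a larger color than its parent. In particular, the last root of the forest carries the largest color.

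A \tdef{painted tree} is a triple $(T,\sigma,c)$, where $T$ is a binary tree, $c$ is a coloring of $T$, and $\sigma = \sigma_1 \cdots \sigma_m$ is a permutation. These are the binary $m$-painted trees of \cite{cp24}: the word $\sigma$ lists the labels of the cuts from the leaves to the root, and $c(x)$ is the number of cuts between $x$ and the leaves. The labels of these cuts form the set
\[
  C(x) = \{\sigma_1, \ldots, \sigma_{c(x)}\}.
\]
The lattice $\mathcal{P}_{m,n}$ is the order on painted trees with $n$ nodes generated by three increasing \tdef{moves}:
\begin{itemize}
\item[\textbf{(R)}] perform a right rotation at an edge whose ends have the same color;
\item[\textbf{(S)}] increase the color of one node by $1$, provided that the result is a coloring;
\item[\textbf{(E)}] exchange $\sigma_k$ and $\sigma_{k+1}$, provided that $\sigma_k < \sigma_{k+1}$ and no node has color $k$.
\end{itemize}
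The number of intervals does not depend on the orientations chosen for the three types of moves. Indeed, mirroring the trees reverses only (R), complementing the labels of the cuts reverses only (E), and reversing all moves gives the dual order.

We use two standard facts on power series. First, algebraic power series in several variables are closed under ring operations, differentiation, substitution and the implicit function theorem (see \cite{dl87}). Our series have coefficients in $t$ that are polynomials in some variables $x_i$ and in $1/(1-d)$, and we regard them as power series in $t$, $x_i-1$ and $d$. Second, suppose that $y = G(t,y)$, where $G$ has non-negative coefficients and $G(0,y)$ is constant. If $G(t_0,y_0) \leq y_0$ for some positive reals $t_0,y_0$, then by monotone iteration $y$ converges at $t_0$ to the least non-negative solution, which is at most $y_0$.

\section{Painted trees and colored intervals} \label{sec:colored}

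\subsection{From moves to a componentwise order}

We start by showing that painted trees can be compared component by component. For $m=1$, an order of this form is the one used in \cite{fls10}.

\begin{prop} \label{prop:order}
  Let $P=(T,\sigma,c)$ and $P'=(T',\sigma',c')$ be in $\mathcal{P}_{m,n}$. We have $P \leq P'$ if and only if $T \leq T'$ in the Tamari order, $\sigma \leq \sigma'$ in the weak order, and $C(x) \subseteq C'(x)$ for every node $x$.
\end{prop}
\begin{proof}
  We write $P \sqsubseteq P'$ for the three conditions. This relation is a partial order, and every move goes strictly up in it. For (E), this is because the sets $C(x)$ do not change when no node has color $k$. It thus suffices to show that, if $P \sqsubseteq P'$ and $P \neq P'$, then some move takes $P$ to an element $P'' \sqsubseteq P'$. There are three cases.
  \begin{itemize}
  \item Suppose that $T \neq T'$. Some right rotation, at an edge between a left child $x$ and its parent $y$, takes $T$ to a tree $T'' \leq T'$. If $c(x)=c(y)$, we apply (R). Otherwise, let $k=c(x)<c(y)$. Since $r_{T'}(x) \geq r_{T''}(x) \geq y > x$, the node $y$ is a descendant of $x$ in $T'$. Hence
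  \[
    \sigma_{k+1} \in C(y) \subseteq C'(y) \subseteq C'(x),
  \]
  and we apply (S) to $x$.
  \item Suppose that $\sigma \neq \sigma'$. There is some $k$ such that $\sigma_k<\sigma_{k+1}$, these two letters appear in the opposite order in $\sigma'$, and exchanging them in $\sigma$ gives a permutation at most $\sigma'$. If no node of $T$ has color $k$, we apply (E). Otherwise, let $x$ be a node of color $k$ closest to the root. The set $C'(x)$ is an initial segment of $\sigma'$ containing $\sigma_k$, so it contains $\sigma_{k+1}$. We apply (S) to $x$.
  \item Suppose that $T=T'$ and $\sigma=\sigma'$. Then $c \leq c'$, and we take a node $x$ closest to the root with $c(x)<c'(x)$. If $x$ has a parent $y$, then $c(y)=c'(y) \geq c'(x)>c(x)$. We apply (S) to $x$. \qedhere
  \end{itemize}
\end{proof}

Let $\kappa$ be a weakly increasing function from $\{0,\ldots,m\}$ to itself, with $\kappa(m)=m$. A \tdef{colored interval} of \tdef{shape} $\kappa$ is a Tamari interval $T \leq T'$, together with a coloring $c$ of $T$ and a coloring $c'$ of $T'$, such that $c(x) \leq \kappa(c'(x))$ for all $x$. We use the word \tdef{lower} for the forest, roots and colors coming from $(T,c)$, and \tdef{upper} for those coming from $(T',c')$.

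Given $\sigma \leq \sigma'$, let $\kappa_{\sigma,\sigma'}(j)$ be the largest $i \geq 0$ such that $\{\sigma_1,\ldots,\sigma_i\} \subseteq \{\sigma'_1,\ldots,\sigma'_j\}$. Proposition~\ref{prop:order} then reads as follows.

\begin{coro} \label{coro:colored}
  The intervals of $\mathcal{P}_{m,n}$ with given permutations $\sigma \leq \sigma'$ are in bijection with the colored intervals of shape $\kappa_{\sigma,\sigma'}$ with $n$ nodes.
\end{coro}

For instance, when $m=2$, the shape $(0,1,2)$ occurs twice and the shape $(0,0,2)$ once. They have respectively $55$ and $41$ colored intervals with two nodes. We recover the $2 \cdot 55+41=151$ intervals of $\mathcal{P}_{2,2}$, which is the weak order on $\mathfrak{S}_4$.

\subsection{From colored intervals to a functional equation}

We now fix a shape $\kappa$. For $0 \leq j,k \leq m$, let $V_j^k(x_0,\ldots,x_k)$ be the generating function of colored intervals whose upper colors are at most $j$ and whose lower colors are at most $k$. Here $t$ marks nodes and $x_i$ marks lower roots of color $i$. The empty interval is included, and we set $V_{-1}^k=1$. If $k>\kappa(j)$, then $V_j^k=V_j^{\kappa(j)}$, so we only need to treat the case $k \leq \kappa(j)$.

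We define the operator
\[
  \Delta_i f=\frac{x_i f-f|_{x_i=1}}{x_i-1},
\]
which sends $x_i^e$ to $1+x_i+\cdots+x_i^e$.

\begin{prop} \label{prop:equation}
  Let $k \leq \kappa(j)$. For $0 \leq i \leq k+1$, let $S_i$ be the series $V_j^k$ with $x_0,\ldots,x_{i-1}$ set to $1$. We have
  \begin{equation} \label{eq:main}
    V_j^k=V_{j-1}^k+t\sum_{i=0}^{k}x_i\,V_j^i\;\Delta_i S_i .
  \end{equation}
\end{prop}
\begin{proof}
  We adapt the decomposition of \cite{ch06}. The term $V_{j-1}^k$ counts the intervals that do not use the upper color $j$. In any other interval, the last upper root $y$ has upper color $j$. Let $i \leq k$ be its lower color. For $x<y$ we have $r_T(x) \leq r_{T'}(x)<y$, so $y$ is also a lower root. Restricting both forests to the nodes before $y$, and to the nodes after $y$, gives two Tamari intervals $J_1$ and $J_2$.

  The interval $J_1$ is colored, with upper colors at most $j$ and lower colors at most $i$. Its lower roots are lower roots of the whole interval. The upper roots of $J_2$ are the upper children of $y$. Its lower roots are the lower children of $y$, of colors at most $i$, followed by the lower roots after $y$, of colors at least $i$. Their colors are therefore weakly increasing, and $J_2$ is a colored interval counted by $V_j^k$.

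  Conversely, take any $i \leq k$, any $J_1$ counted by $V_j^i$ and any $J_2$ counted by $V_j^k$. We insert between them a node $y$ of lower color $i$ and upper color $j$, which is allowed since $i \leq \kappa(j)$. In the upper forest, $y$ becomes the parent of all roots of $J_2$. In the lower forest, it becomes the parent of an initial segment of the roots of $J_2$. Every such choice gives a Tamari interval. The lower coloring is valid exactly when the segment contains all roots of color less than $i$ and no root of color greater than $i$. If $J_2$ has $e$ lower roots of color $i$, then any number from $0$ to $e$ of them may remain roots. Hence $J_2$ contributes $\Delta_iS_i$, while $y$ contributes $tx_i$.
\end{proof}

\section{Kernel roots and algebraic series} \label{sec:solve}

We solve \eqref{eq:main} by induction on $(j,k)$ in lexicographic order. In this section we fix $k \leq \kappa(j)$, and we regard $V_{j-1}^k$ and $V_j^0,\ldots,V_j^{k-1}$ as known. The only non-linear term in \eqref{eq:main} is the one with $i=k$. We set
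\[
  D(x_k)=t\,x_k\,\Delta_kS_k ,
\]
which depends only on $t$ and $x_k$. Since $S_0=V_j^k$, the equation becomes
\begin{equation} \label{eq:linear}
  (1-D)\,S_0=V_{j-1}^k+t\sum_{i=0}^{k-1}x_i\,V_j^i\;\Delta_iS_i .
\end{equation}

\subsection{From many catalytic variables to one}

We apply the kernel method to \eqref{eq:linear} repeatedly, treating the unknown series $D$ as a parameter. Let $d$ be a new variable. We define series $X_0(d),\ldots,X_{k-1}(d)$ successively by
\begin{equation} \label{eq:roots}
  X_i=1+\frac{t}{1-d}\,X_0\cdots X_{i-1}\,X_i^2\;V_j^i(X_0,\ldots,X_i),
\end{equation}
and we set
\begin{equation} \label{eq:E}
  E(x,d)=\frac{X_0\cdots X_{k-1}}{1-d}\;V_{j-1}^k(X_0,\ldots,X_{k-1},x).
\end{equation}
Because of the factor $t$, each equation \eqref{eq:roots} has a unique solution. The series $E$ involves only known series, and it has non-negative coefficients in $t$, $x$ and $1/(1-d)$.

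\begin{prop} \label{prop:kernel}
  For $0 \leq l \leq k$, the substitution $x_i=X_i(D(x_k))$ for all $i<l$ gives
  \begin{equation} \label{eq:telescoped}
    \frac{1-D}{X_0\cdots X_{l-1}}\,S_l=V_{j-1}^k+t\sum_{i=l}^{k-1}x_i\,V_j^i\;\Delta_iS_i .
  \end{equation}
  In particular, we have $S_k(x)=E(x,D(x))$.
\end{prop}
\begin{proof}
  The substitution is well defined, as all coefficients in $t$ are polynomials in the $x_i$. It does not affect $D$, nor $S_i$ for $i \geq l$. Let $a_i=(1-D)/(X_0\cdots X_i)$, with $a_{-1}=1-D$. For $i<l$, Equation~\eqref{eq:roots} says that $tX_iV_j^i=a_i(X_i-1)$. The term of index $i$ in \eqref{eq:linear} thus becomes
  \[
    a_i\,(X_iS_i-S_{i+1})=a_{i-1}S_i-a_iS_{i+1}.
  \]
  The sum of these terms over $i<l$ is $(1-D)S_0-a_{l-1}S_l$, which proves \eqref{eq:telescoped}. The last claim is the case $l=k$.
\end{proof}

\subsection{From one catalytic variable to none}

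We are left with the equation $D=tx_k\Delta_k E(x_k,D)$, to which we apply the method of Bousquet-M\'elou and Jehanne \cite{bmj06}. Subscripts on $E$ denote partial derivatives. We define
\[
  \Psi(x,d)=t\,x\,E(x,d)-\Bigl(1-\frac1x\Bigr)d .
\]

\begin{prop} \label{prop:critical}
  Let $(\xi,\delta)$ be the unique pair of series in $t$ such that
  \begin{equation} \label{eq:system}
    \xi=1+t\,\xi^2E_d(\xi,\delta),\qquad
    \delta=t\,\xi^2\bigl(E(\xi,\delta)+\xi E_x(\xi,\delta)\bigr).
  \end{equation}
  Then we have
  \[
    t\,V_j^k(1,\ldots,1)=\Psi(\xi,\delta)=\Psi(x,D(x)).
  \]
\end{prop}
\begin{proof}
  By the definition of $D$, we have $(1-1/x)D(x)=t(xS_k(x)-S_{k+1})$. By Proposition~\ref{prop:kernel}, this means that $\Psi(x,D(x))=tS_{k+1}$, which does not depend on $x$. Differentiating gives
  \[
    \Psi_x(x,D(x))+\Psi_d(x,D(x))\,D'(x)=0 .
  \]
  Let $\xi$ be the unique series with $\xi=1+t\xi^2E_d(\xi,D(\xi))$, and let $\delta=D(\xi)$. Then $\Psi_d(\xi,\delta)=0$, and therefore $\Psi_x(\xi,\delta)=0$. These two equations are \eqref{eq:system}, whose solution is unique because of the factors $t$.
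\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
  We show by induction that every $V_j^k$ is algebraic. By the induction hypothesis and the implicit function theorem, the series $X_i$, $E$, $\xi$ and $\delta$ are algebraic. So is $S_{k+1}$, by Proposition~\ref{prop:critical}.

  The series $\Theta(x,d)=\Psi(x,d)-tS_{k+1}$ is algebraic, and it is non-zero, as we see at $t=0$. It thus satisfies an equation $\sum_s b_s(t,x,d)\,\Theta^s=0$ with polynomial coefficients and $b_0 \neq 0$. Substituting $d=D(x)$ gives $b_0(t,x,D(x))=0$. Hence $D$ is algebraic, and so is $S_k(x)=E(x,D(x))$.

  We now let $l$ decrease from $k-1$ to $0$. Given $S_{l+1},\ldots,S_k$, Equation~\eqref{eq:telescoped} is a linear equation for $S_l$ with algebraic coefficients. The coefficient of $S_l$ is
  \[
    \frac{1-D}{X_0\cdots X_{l-1}}-\frac{t\,x_l^2}{x_l-1}\,V_j^l(X_0,\ldots,X_{l-1},x_l),
  \]
  which equals $1$ at $t=0$. Therefore $S_l$ is algebraic, and we finally reach $S_0=V_j^k$. By Corollary~\ref{coro:colored}, the series $I_m$ is the sum over $\sigma \leq \sigma'$ of the series $V_m^m(1,\ldots,1)$ for the shape $\kappa_{\sigma,\sigma'}$, so it is algebraic.

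  For the upper bound on $\mu_m$, let $A_i(t)$ count binary trees colored by $\{0,\ldots,i\}$, with $A_{-1}=1$. According to whether the root has color $i$, we have $A_i=A_{i-1}+tA_i^2$. Put $u_i=tA_i$, so that $u_{i-1}=u_i-u_i^2$. If $u_{i-1} \leq 1/4$ at some $t>0$, then $u_i$ converges there, with $u_i \leq 1/2$ and
  \[
    \frac1{u_i}=\frac1{u_{i-1}}-\frac1{1-u_i}\geq\frac1{u_{i-1}}-2 .
  \]
  Thus $A_m$ converges at $t=1/(2m+4)$. As an interval is a pair of painted trees, we obtain $\mu_m \leq (2m+4)^2$.

  For the lower bound, we take $\sigma=\sigma'$, and we let $T=T'$ be the complete binary tree with $n=2^h-1$ nodes. We use lower colors at most $m/2$ and upper colors at least $m/2$, so that the condition $c \leq c'$ always holds. Each side then has $q \geq m/2$ colors. Independent uniform reals on the nodes increase towards the root with probability $1/H$, where $H$ is the product of the subtree sizes. By rounding these reals, we see that $T$ has at least $q^n/H$ colorings with $q$ colors. Since $\log_2H \leq \sum_{l=1}^h l\,2^{h-l} \leq 2n$, there are at least $(m/8)^{2n}$ intervals for these values of $n$.
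\end{proof}

\begin{rmk}
  The specializations $S_0,S_1,\ldots$ in \eqref{eq:main} involve nested sets of variables. As pointed out in \cite{ny23} for such equations, algebraicity can also be deduced from Popescu's nested approximation theorem \cite{pop86}. That argument gives no formula, whereas we need the positive system \eqref{eq:system} in the next section.
\end{rmk}

\section{One cut and asymptotics} \label{sec:asym}

For $m=1$, the only shape is $(0,1)$, and the recursion has three steps. Let $z$ be the series with no constant term such that $t=z(1-z)^3$, and let
\begin{equation} \label{eq:w}
  w(p)=\frac12\left(p+z(1-2z)-(p-z)\sqrt{1-\frac{4z(1-z)}{1-p}}\right).
\end{equation}

\begin{prop} \label{prop:onecut}
  Each system below has a unique solution in series in $t$ with no constant term, with coefficients in $\mathbb{Q}(d)$ in the case of $P$ and $M$:
  \begin{align*}
    p_*&=\frac{w(p_*)}{(1-s)^2}, & s&=\frac{w'(p_*)}{1-s}, & \beta&=\frac{w(p_*)}{1-s}-p_*s;\\
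    M(d)&=\frac{w(P(d))}{1-d}, & M(d)&=\beta+d\,P(d);\\
    U&=(1+U)^2M'(\delta), & \delta&=(1+U)^2M(\delta).
  \end{align*}
  We have $t\,I_1(t)=(1-U^2)\,M(\delta)$.
\end{prop}
\begin{proof}
  Uniqueness holds because $w$ is divisible by $t$. Let $F=V_0^0$ and $K=V_1^0$. We use the variable $p=1-1/x$, and in this proof we define $w=txF(x)$, $v=txK(x)$, $\alpha=tF(1)$ and $\beta=tK(1)$. For $k=0$, Equation~\eqref{eq:main} reads
  \begin{equation} \label{eq:quadratic}
    w^2-(p+\alpha)w+\frac{pt}{1-p}=0,\qquad v^2-(p+\beta)v+pw=0 .
  \end{equation}

  For $(j,k)=(0,0)$, we have $E=1/(1-d)$. Proposition~\ref{prop:critical} gives $(\xi,\delta)=(1/(1-z),z)$ and the classical value $\alpha=z(1-2z)$. The discriminant of the first equation in \eqref{eq:quadratic} then equals $(p-z)^2\bigl(1-4z(1-z)/(1-p)\bigr)$, so $w$ is given by \eqref{eq:w}.

  For $(j,k)=(1,0)$, we have $\Psi=w(p)/(1-d)-pd$. Proposition~\ref{prop:critical} gives the first line of the statement.

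  For $(j,k)=(1,1)$, there is one kernel root $X=X_0$, and
  \begin{equation} \label{eq:top}
    X=1+\frac{tX^2K(X)}{1-d},\qquad E=\frac{XF(X)}{1-d}.
  \end{equation}
  Let $P=1-1/X$ and $M=tE=w(P)/(1-d)$. By \eqref{eq:top} we have $v(P)=(1-d)P$, and substituting this in \eqref{eq:quadratic} gives $M=\beta+dP$. As $E$ does not depend on $x$, the system \eqref{eq:system} with $\xi=1+U$ is the third line of the statement. Finally, $\Psi(\xi,\delta)=(1+U)M(\delta)-U\delta/(1+U)=(1-U^2)M(\delta)$.
\end{proof}

We keep the notation of this proof. For the asymptotics, we must show that the last of the three steps becomes singular first. We do so by evaluating the earlier ones at $z=0.12$, that is, at $t_0=0.12\cdot0.88^3$.

\begin{lem} \label{lem:subcritical}
  The series $\beta$ converges at $t_0$, with $\beta(t_0)>27/256$. The series $M$ converges at $(t,d)=(t_0,0.28)$.
\end{lem}
\begin{proof}
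  We take $t=t_0$ throughout. The series $w$ has non-negative coefficients in $t$ and $p$. By \eqref{eq:w} and Pringsheim's theorem, it converges for $0 \leq p<(1-2z)^2=0.5776$. Let $\psi(p)=2\sqrt{p\,w(p)}-p$. From \eqref{eq:w} we obtain the following values, up to an error of $10^{-6}$:
  \[
    \begin{array}{c|cccc}
      p & 0 & 0.2 & 0.25 & 0.3\\ \hline
      w(p) & 0.091200 & 0.118119 & 0.127641 & 0.138923\\
      \psi(p) & & 0.107401 & 0.107269 &
    \end{array}
  \]
  As $w$ is increasing and convex, we have $w>1/16$ and $w'<1/4$ on $[0,1/4]$.

  We first evaluate $\beta$. Let $a_\pm=(1\pm\sqrt{1-4w'})/2$. In Proposition~\ref{prop:onecut} we have $1-s=a_+(p_*)$, so $p_*$ solves $p=g(p)$ with $g=w/a_+^2$. The series $g$ has non-negative coefficients, and it is strictly convex on $[0,1/4]$. With $a=\sqrt{w/p}$, which exceeds $1/2$ on $(0,1/4]$, we have
  \[
    \psi'=a+\frac{w'}{a}-1=\frac{(a-a_+)(a-a_-)}{a},\qquad a^2-a_+^2=\frac{a_+^2}{p}\,(g(p)-p).
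  \]
  Hence $\psi'$ is the product of $g(p)-p$ and a positive analytic function. Since $\psi(0.2)>\psi(0.25)$, the convex function $g(p)-p$ takes a negative value in $(0,1/4)$. Its first zero is therefore simple, and the series $p_*$ converges to this zero. It follows that $\beta$ converges, with $\beta=\psi(p_*)$. On $[0,1/4]$, the function $\psi$ increases up to $p_*$, then decreases, and then possibly increases again. Using $\psi(0.2)>\psi(0.25)$ once more, we see that $p_*$ is its unique maximum point. Thus $\beta \geq \psi(0.2)>27/256$.

  We now evaluate $v$. The discriminant of the second equation in \eqref{eq:quadratic} is
  \[
    (2v-p-\beta)^2=(p+\beta)^2-4pw=(\beta-\psi(p))\,\bigl(\beta+p+2\sqrt{pw}\bigr).
  \]
  It is analytic near $[0,1/4]$, and its only zero there is a double zero at $p_*$. Both roots of the equation are thus analytic near this segment. The series $K(x)$ has non-negative coefficients and converges at $x=1$, so by Pringsheim's theorem it converges at $x=4/3$, which is $p=1/4$. The function $2v-p-\beta$ equals $\beta>0$ at $p=0$ and changes sign only at $p_*$. Hence $v(1/4)$ is the smaller root, and $v(1/4) \leq \sqrt{w(1/4)/4}<0.18$.

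  At $d=0.28$ and $X=4/3$, the right-hand side of the equation for $X$ in \eqref{eq:top} is then less than $1+\frac43\cdot\frac{0.18}{0.72}=\frac43$. Therefore $X$ converges to a value at most $4/3$, and $M=tXF(X)/(1-d)$ converges.
\end{proof}

We use the following theorem of Drmota \cite[Theorem~2.33]{drm09}. Let $\mathbf{y}=G(t,\mathbf{y})$ be a strongly connected non-linear system of power series with non-negative coefficients, such that $G(0,\mathbf{y})=0$ and $G(t,0)\neq0$. Suppose that, for some $\rho>0$, the point $(\rho,\mathbf{y}(\rho))$ lies in the interior of the domain of convergence of $G$, and that the Jacobian matrix $G_{\mathbf{y}}$ has spectral radius $1$ there. Then each component of $\mathbf{y}$ has the form $f_1(t)-f_2(t)\sqrt{1-t/\rho}$ near $\rho$, with $f_1,f_2$ analytic and $f_2(\rho)>0$. If the coefficients of $\mathbf{y}$ are eventually positive, then $\rho$ is the only singularity on the circle of convergence. The idea of applying this theorem to a system such as \eqref{eq:system} is due to Drmota, Noy and Yu \cite{dny22}.

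\begin{proof}[Proof of Theorem~\ref{thm:asym}]
  The first terms come from expanding Proposition~\ref{prop:onecut}. For the asymptotics, we note that by \eqref{eq:top} we can write $M(d)=\sum_{l\geq1}e_l(t)(1-d)^{-l}$, where each $e_l$ has non-negative coefficients. We also have $M(0)=\beta$. Wherever $M$ converges with $t>0$ and $d \geq 0$, this gives
  \begin{equation} \label{eq:bounds}
    M\geq\frac{\beta}{1-d},\qquad \frac{M'}{M}\geq\frac1{1-d},\qquad \frac{M''}{M'}\geq\frac2{1-d}.
  \end{equation}

  Let $\rho>0$ be the supremum of all $t<t_0$ at which $U$ and $\delta$ converge with $\delta<0.28$. For $0<t<\rho$, Lemma~\ref{lem:subcritical} allows us to differentiate the system for $(U,\delta)$. Its Jacobian matrix is
  \[
    J=\begin{pmatrix}2U/(1+U) & U\,M''(\delta)/M'(\delta)\\ 2\delta/(1+U) & U\end{pmatrix}.
  \]
  The derivative in $t$ of $(U,\delta)$ is a positive vector, and it exceeds its image under $J$ in both coordinates. Hence $J$ has spectral radius less than $1$. In particular, $U<1$ and $\det(\mathrm{Id}-J)>0$. Let $b=\delta/(1-\delta)$. By \eqref{eq:bounds}, we have $U=\delta M'(\delta)/M(\delta) \geq b$, and the inequality on the determinant gives
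  \[
    (1-b)^2\geq(1-U)^2>2\,\delta\,U\,\frac{M''(\delta)}{M'(\delta)}\geq4b^2 .
  \]
  Thus $b<1/3$, that is, $\delta<1/4$. Moreover, since $1+U \geq 1/(1-\delta)$, we have
  \[
    \beta\leq(1-\delta)M(\delta)=\frac{\delta(1-\delta)}{(1+U)^2}\leq\delta(1-\delta)^3\leq\frac{27}{256}.
  \]
  By Lemma~\ref{lem:subcritical}, this forces $\rho<t_0$.

  At $t=\rho$ we thus have $U \leq 1$ and $\delta \leq 1/4$, so the solution lies in the interior of the domain of convergence of the system. The spectral radius of $J$ equals $1$ there. Otherwise, by the implicit function theorem and Pringsheim's theorem, $U$ and $\delta$ would converge slightly beyond $\rho$ with $\delta<0.28$. As $U$ and $\delta$ have positive coefficients from $t^1$ on, Drmota's theorem applies.

  Since both partial derivatives of $\Psi$ vanish at $(\xi,\delta)$, Proposition~\ref{prop:critical} gives
  \[
    \frac{\mathrm{d}}{\mathrm{d}t}\bigl(t\,I_1(t)\bigr)=(1+U)\,\frac{\partial M}{\partial t}(t,\delta).
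  \]
  The right-hand side has non-negative coefficients as a series in $t$, $U$ and $\delta$. It converges in a neighborhood of $(\rho,U(\rho),\delta(\rho))$, and it is strictly increasing in $U$. As a function of $t$, it therefore has a square-root singularity at $\rho$ and no other singularity for $|t| \leq \rho$. By singularity analysis \cite{fs09}, we have $(n+1)[t^n]I_1\sim c\,\rho^{-n}n^{-3/2}$ for some $c>0$. This proves the theorem, with $\mu_1=1/\rho$.
\end{proof}

The constant $\mu_1$ is an algebraic number by Theorem~\ref{thm:alg}. Solving the equations of Proposition~\ref{prop:onecut} numerically gives $\mu_1\approx13.8$, a value that is not used in the proofs. For comparison, Tamari intervals have $\mu_0=256/27\approx9.48$, with the same exponent $-5/2$.

For $m \geq 2$, we have not determined the exponent. Every step of the recursion is still governed by the positive system \eqref{eq:system}, but we lack a general analogue of Lemma~\ref{lem:subcritical} telling which step becomes singular first. We also do not know whether $\mu_m/m^2$ converges.

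Finally, Tamari intervals are in bijection with planar triangulations \cite{bb09}, and the exponent $-5/2$ is typical of rooted planar maps. It would be interesting to find a natural family of decorated maps counted by $I_1$, on which the three steps of Proposition~\ref{prop:onecut} could be read directly.

\end{document}
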